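# The thermodynamic limit of non-Hermitian many-body spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does a non-Hermitian spin system have a ground state energy per site, or an entropy? Without Hermiticity, a boundary term can move eigenvalues by an amount proportional to the volume, and we exhibit a translation invariant chain whose spectrum has no thermodynamic limit. We prove that disorder restores the limit, for arbitrary nearest-neighbour terms. This covers chains with i.i.d. couplings, for instance Gaussian ones of any mean and arbitrarily small variance. In every dimension it covers layered disorder of the same kind, and i.i.d. bonds with uniform phases.

The convex hull of the spectrum, divided by the volume, converges to a deterministic set, and the real parts of the eigenvalues are counted by a concave entropy. For local Ginibre Hamiltonians the rescaled spectrum converges to a disc. We also prove that the Loschmidt rate function exists at almost every time, and that the Fisher zeros have a limiting density.

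The proofs leave out one coupling and represent the dependence on it by a logarithmic potential. This takes the place of the min-max principle in the subadditivity argument.

## 1. Introduction

### 1.1. Background and questions

That energy and entropy are extensive is one of the first theorems of statistical mechanics [Gr, Ru]. One cuts a large box into smaller ones and notes that, by the min-max principle, no eigenvalue moves by more than the norm of the deleted terms. Generators of open, monitored or non-reciprocal quantum systems are not Hermitian, and for them this step is false. A basic question therefore remains:

> *Does the spectrum of a local non-Hermitian many-body operator have a thermodynamic limit?*

Fix $d\ge1$ and $D\ge2$. For a box $\Lambda\subset\mathbb Z^d$, consider on $\mathcal H_\Lambda=\bigotimes_{x\in\Lambda}\mathbb C^D$ the operator
$$
H_\Lambda=\sum_{x\in\Lambda}k_x+\sum_{i=1}^d\ \sum_{x,\,x+e_i\in\Lambda}\omega_{i,x_i}\,h_{x,i}.\tag{1.1}
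$$
Here $k_x$ acts on the site $x$ and $h_{x,i}$ on the pair $\{x,x+e_i\}$. These are arbitrary complex matrices. The tuples $(k_x,h_{x,1},\dots,h_{x,d})$ are i.i.d. with square integrable norms, and they may be deterministic. The *couplings* $\omega_{i,j}$ are i.i.d. with law $\mu$ on $\mathbb C$, independent of the matrices. The bonds multiplied by $\omega_{i,j}$ form a *layer*. In a chain, a layer is a single bond.

Write $H_L$ for the operator on $\{1,\dots,L\}^d$. Put $N=L^d$, $\Sigma_L=N^{-1}\operatorname{spec}H_L$ and $\langle\theta,z\rangle=\operatorname{Re}(\bar\theta z)$. Let $\mathcal N_L(U)$ be the number of eigenvalues $\lambda$ with $\lambda/N\in U$. Eigenvalues are always counted with algebraic multiplicity. The question above has three concrete forms.

**Question 1.** *Does the ground state energy density $\min\operatorname{Re}\Sigma_L$ converge? Does the outline of $\Sigma_L$ converge?*

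For a Lindbladian with a counting field, the largest real part is the dynamical free energy of Garrahan and Lesanovsky [GL]. For quadratic fermion chains the problem reduces to one-particle spectra, as studied by Schmidt and Spitzer [SS] and by Goldsheid and Khoruzhenko [GK]. The usual one-particle tools, band theory and Hermitization, are lost in the presence of interactions [KSR].

**Question 2.** *Does the entropy $N^{-1}\log\mathcal N_L(U)$ have a non-random limit?*

Spectra of random local Lindbladians have been studied numerically [WPL, CB], and self-averaging has been observed [HLL]. On the other hand, such spectra can become more and more sensitive to perturbations as the system grows [NKL]. See [KR] for a survey of non-Hermitian disordered systems.

For a density matrix $\varrho$ on $\mathbb C^D$, define the entire function
$$
Z_L(\beta)=\operatorname{Tr}\big(\varrho^{\otimes N}e^{-\beta H_L}\big).
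$$

**Question 3.** *Does $N^{-1}\log|Z_L(\beta)|$ converge for complex $\beta$? Do the zeros of $Z_L$ have a limiting density?*

This is a problem even for Hermitian $H_L$. For pure $\varrho$ and $\beta=it$, the limit is, up to normalization, the rate function whose singularities define dynamical quantum phase transitions [HPK]. For $\varrho=D^{-1}\mathbb 1$ the zeros are the Fisher zeros. The limit is known in solvable models [HPK] and for small $|\beta|$ by cluster expansion [WA]. Zeros of classical models near phase coexistence are described in [BBCKK].

We know of no general published answer to these questions. We give **one argument that answers all three** when $\mu$ is admissible in the sense below. The only qualification concerns Question 2, for sets $U$ that meet a flat piece of the entropy.

We call $\mu$ *admissible* if the following hold.

- **(A1)** $\int|\zeta|^5\,d\mu<\infty$, and $\mu(B_r(z))\le Cr^\alpha$ for some $C,\alpha>0$ and all discs $B_r(z)$.
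- **(A2)** $\mu$ dominates a positive multiple of Lebesgue measure on some interval $[0,r_0]$, or a positive multiple of a rotationally invariant probability measure.

Real and complex Gaussian laws of any mean and any positive variance are admissible. So are the exponential law and the uniform laws on $[0,1]$ and on the unit circle. Three kinds of models are thus included:

1. Chains with i.i.d. couplings.
2. Systems with layered disorder, as in the model of McCoy and Wu [MW], in any dimension.
3. Systems with $\omega\equiv1$, in any dimension, in which the law of the tuples is unchanged when any $h_{x,i}$ is multiplied by a phase. Such a system has the same law as (1.1) with $\mu$ uniform on the unit circle.

### 1.2. Limit theorem for the spectrum

For $c\in[-\infty,\infty)$, the notation $X_L\le c+o_{\mathbb P}(1)$ means that $\mathbb P(X_L\le c')\to1$ for every $c'>c$. Lower bounds are read in the same way. Boundaries and interiors are taken in $\mathbb C$.

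**Theorem 1.1.** *Let $\mu$ be admissible. There is a deterministic, concave, upper semicontinuous function $s:\mathbb C\to[0,\log D]\cup\{-\infty\}$, finite exactly on a non-empty compact convex set $K$, such that the following hold as $L\to\infty$.*

*(i) In probability, the convex hull of $\Sigma_L$ converges to $K$ in Hausdorff distance and $\sup_{z\in\partial K}\operatorname{dist}(z,\Sigma_L)\to0$. In particular, $\min\operatorname{Re}\Sigma_L$ and $\max\operatorname{Re}\Sigma_L$ converge to constants.*

*(ii) For every $\theta\in\mathbb C$,*
$$
\frac1N\log\sum_\lambda e^{\langle\theta,\lambda\rangle}\longrightarrow p(\theta)=\max_{z\in K}\big(s(z)+\langle\theta,z\rangle\big)\qquad\text{in }L^2.
$$

*(iii) Let $U=\{z:\langle e,z\rangle\in I\}$, where $|e|=1$ and $I$ is an open interval. If $U$ meets $K$, then $N^{-1}\log\mathcal N_L(U)\to\sup_Us$ in probability.*

*(iv) Let $\mathcal P$ be the set of points that have a neighbourhood on which $s$ is finite and affine. For every closed set $\mathcal C$ and every open set $\mathcal O$,*
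$$
\frac1N\log\mathcal N_L(\mathcal C)\le\sup_{\mathcal C}s+o_{\mathbb P}(1),\qquad
\frac1N\log\mathcal N_L(\mathcal O)\ge\sup_{\mathcal O\setminus\mathcal P}s-o_{\mathbb P}(1).
$$

By (iii), the decay rates and the frequencies each have an entropy, with no exceptional set. In the following model the whole complex spectrum is described.

**Corollary 1.2** (Local Ginibre Hamiltonians). *Let $d\ge1$ and $\omega\equiv1$, and let all entries of all $k_x$ and $h_{x,i}$ be independent standard complex Gaussians. Then $s$ is radial and $\mathcal P=\emptyset$. Moreover, $\Sigma_L$ converges in probability, in Hausdorff distance, to a closed disc of positive radius.*

Some disorder is necessary.

**Proposition 1.3.** *There is a deterministic, translation invariant nearest-neighbour chain whose spectral radius is at most $2$ for even $L$ and at least $L/2$ for odd $L\ge3$.*

**Remark 1.4** (Idea of proof). Freeze everything except one coupling $\zeta$. The quantities above are subharmonic in $\zeta$, a fact that goes back to Vesentini [Ve], and at $\zeta=0$ the system splits in two. If $\mu$ is rotationally invariant, the sub-mean value inequality compares the coupled and the split system, as in Herman's method [He].

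For general $\mu$ we write the dependence on $\zeta$ as a logarithmic potential and average its kernel, uniformly in the frozen variables. Such leave-one-out averages are used by Jalowy [Ja] to control logarithmic potentials of random polynomials. There the potential has a single unit charge. Here the charge is only bounded by order $N/\log L$, and the resulting relative error is not summable over dyadic scales.

To make it summable, we cut at a layer whose coupling happens to be small. Reweighting one randomly chosen layer barely changes the law of the system, and a weight with Pareto tail of exponent $1/2$ almost satisfies the sub-mean value inequality. A subadditivity argument with summable errors, in the manner of de Bruijn and Erdős [BE], then gives the limit.

**Remark 1.5** (Extensions). A nearest-neighbour Lindbladian on $q$-level spins has the form (1.1) with $D=q^2$, also with a counting field. So Theorem 1.1(i) gives the dynamical free energy per site for every value of that field. Finite-range chains are covered after grouping sites into blocks, with one coupling for each pair of adjacent blocks. Even fermionic chains are covered by the Jordan–Wigner transformation.

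### 1.3. Limit theorem for Loschmidt amplitudes and Fisher zeros

Call $\beta$ *regular* if $\log|\operatorname{Tr}(\varrho e^{-\beta k_0})|$ is square integrable. If $k_0=0$, every $\beta$ is regular. If $k_0$ takes finitely many values, the exceptions form a discrete set.

**Theorem 1.6.** *Let $\mu$ be admissible. Almost every $\beta\in\mathbb C$, and almost every $\beta$ on any given line, is regular. For every regular $\beta$ there is a finite constant $f(\beta)$ such that*
$$
N^{-1}\log|Z_L(\beta)|\longrightarrow f(\beta)\qquad\text{in }L^2 .
$$
*The function $f$ is locally integrable and, vaguely in probability,*
$$
\frac1N\sum_{\beta:\,Z_L(\beta)=0}\delta_\beta\longrightarrow\frac1{2\pi}\Delta f .
$$

**Open Problem 1.7.** We do not know whether $\mathcal P$ can be omitted in Theorem 1.1(iv). Subharmonic test functions cannot detect eigenvalues inside a flat piece of $s$. We also do not treat couplings confined to a small neighbourhood of a non-zero value, or real couplings that are independent from bond to bond in $d\ge2$ with no layered factor.

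## 2. Extensive functionals

Boxes have side lengths $L_1,\dots,L_d$, and $L_*$ is the largest of them. A *near-cube* is a box whose side lengths differ by at most $1$. Limits $\Lambda\to\infty$ are taken along near-cubes. We write $\|\cdot\|_2$ for the norm of $L^2(\mathbb P)$. Constants $C$ do not depend on the box.

### 2.1. Leaving out one layer

An *extensive functional* is a translation covariant family of Borel maps $\Phi_\Lambda$, from operators on $\mathcal H_\Lambda$ to $[-\infty,\infty)$, with the following properties.

- **(E1)** For all $X,Y$, the function $\zeta\mapsto\Phi_\Lambda(X+\zeta Y)$ is subharmonic on $\mathbb C$ or identically $-\infty$.
- **(E2)** $\Phi_\Lambda(X)\le A(|\Lambda|+\|X\|)$ for a constant $A>0$.
- **(E3)** If a layer splits $\Lambda$ into $\Lambda'$ and $\Lambda''$, then $\Phi_\Lambda(X'\otimes\mathbb 1+\mathbb 1\otimes X'')\ge\Phi_{\Lambda'}(X')+\Phi_{\Lambda''}(X'')$.
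- **(E4)** $\Phi_{\{0\}}(k_0)\in L^2(\mathbb P)$.

Let $M_\Lambda$ be $|\Lambda|$ plus the sum of the norms of all terms in (1.1). Two terms are independent unless they share their index $x$ or their layer. Hence $\|M_\Lambda\|_2\le C|\Lambda|$, and $M_\Lambda/|\Lambda|$ converges in $L^2$ to a constant. We work with
$$
G_\Lambda:=AM_\Lambda-\Phi_\Lambda(H_\Lambda)\in[0,\infty].
$$

For $b\ge0$, let $\mathcal V_b$ be the class of **non-negative** functions $v(\zeta)=b|\zeta|-u(\zeta)$, where $u$ is subharmonic on $\mathbb C$ and $u(0)>-\infty$.

Take a layer in direction $i$ that splits $\Lambda$ into $\Lambda'$ and $\Lambda''$. Freeze all variables except its coupling $\zeta$, and write $G_\Lambda=v(\zeta)$. By (E1) and (E2), either $v(0)=\infty$ or $v\in\mathcal V_b$, where $b$ is $A$ times the sum of $\|h_{x,i}\|$ over the layer. Together with (E3), this gives
$$
v(0)\le G_{\Lambda'}+G_{\Lambda''},\qquad \|b\|_2\le C|\Lambda|/L_i .\tag{2.1}
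$$
All our bounds in terms of $v(0)$ are trivial when it is infinite.

**Lemma 2.1** (Potential representation). *Let $v\in\mathcal V_b$, $r>0$, $Q\ge2$ and $V=v(0)+bQr$. There is a measure $\mathfrak m$ on $\{0<|y|\le r\}$, of mass at most $V/\log Q$, such that*
$$
v(\zeta)\le V\Big(1+\frac{5|\zeta|}r\Big)+\int\log\frac{|y|}{|y-\zeta|}\,d\mathfrak m(y),\qquad|\zeta|\le r/2 .
$$

*Proof.* Let $R=Qr$. On $B_R(0)$ the function $w=bR-u$ is superharmonic, with $w\ge v\ge0$ and $w(0)=V$. By the Riesz decomposition [Ra], it is a Green potential plus a non-negative harmonic function. Let $\mathfrak m$ be the part of its Riesz measure in $\{|y|\le r\}$. Then
$$
w(\zeta)=\int g(\zeta,y)\,d\mathfrak m(y)+w_0(\zeta),\qquad g(\zeta,y)=\log\frac{|R^2-\bar y\zeta|}{R|\zeta-y|},
$$
where $w_0\ge0$ is harmonic in $B_r(0)$. Since $g(0,y)=\log(R/|y|)\ge\log Q$, the mass bound holds and $\mathfrak m(\{0\})=0$.

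For $|\zeta|\le r/2$, Harnack's inequality gives $w_0(\zeta)\le w_0(0)+4V|\zeta|/r$. Finally,
$$
g(\zeta,y)-g(0,y)=\log\frac{|y|}{|y-\zeta|}+\log\Big|1-\frac{\bar y\zeta}{R^2}\Big| .
$$
The last term is at most $|\zeta|/(4r)$, so its integral is at most $V|\zeta|/r$. ∎

### 2.2. Convergence of extensive functionals

**Proposition 2.2** (Thermodynamic limit). *If $\mu$ is admissible and $\Phi$ is extensive, then $\Phi_\Lambda(H_\Lambda)/|\Lambda|$ converges in $L^2$ to a finite constant as $\Lambda\to\infty$.*

We need two estimates in one variable, both proved in Section 2.3. The first lets us cut at any layer, with an error that decays slowly. The second is far more accurate, but changes the law of the coupling.

**Lemma 2.3** (Cutting a given layer). *Let $\mu$ satisfy (A1). For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $b\ge0$ and $v\in\mathcal V_b$,*
$$
\big\|(v-v(0))^+\big\|_{L^2(\mu)}\le\varepsilon v(0)+C_\varepsilon b .
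$$

**Lemma 2.4** (Cutting a weak layer). *Let $\mu$ be admissible. For every small $\delta>0$ there is a probability measure $\nu\le C\delta^{-1}\mu$ such that, for all $b\ge0$ and $v\in\mathcal V_b$,*
$$
\int v\,d\nu\le\big(1+C\sqrt\delta\log\tfrac1\delta\big)v(0)+Cb .
$$

Put $a(\Lambda)=\mathbb EG_\Lambda$. By Lemma 2.3 and (2.1), every layer in direction $i$ satisfies
$$
a(\Lambda)\le(1+\varepsilon)\big(a(\Lambda')+a(\Lambda'')\big)+C_\varepsilon|\Lambda|/L_i .\tag{2.2}
$$

Next, let $G^\circ_\Lambda$ be obtained by setting $q$ given couplings to zero, in both $M_\Lambda$ and $H_\Lambda$. Apply Lemma 2.3 to these couplings one after another, with a smaller $\varepsilon$ depending on $q$. This gives
$$
\big\|(G_\Lambda-G_\Lambda^\circ)^+\big\|_2\le\varepsilon\|G^\circ_\Lambda\|_2+C_{\varepsilon,q}\,\frac{|\Lambda|}{\min_iL_i}.\tag{2.3}
$$
Only (E1) and (E2) are used in (2.3).

*Proof of Proposition 2.2.* It suffices to prove that $G_\Lambda/|\Lambda|$ converges in $L^2$ to a constant.

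**Step 1: a rough bound.** By (2.3) with $q=1$,
$$
\|G_\Lambda\|_2\le(1+\varepsilon)\big(\|G_{\Lambda'}\|_2+\|G_{\Lambda''}\|_2\big)+C_\varepsilon|\Lambda| .
$$
Repeated halving reaches single sites after at most $n=d\lceil\log_2L_*\rceil$ generations. Thus $\|G_\Lambda\|_2\le(1+\varepsilon)^n(\|G_{\{0\}}\|_2+C_\varepsilon/\varepsilon)|\Lambda|$. Taking $\varepsilon$ small and using (E4), we obtain for every box
$$
\|G_\Lambda\|_2\le C|\Lambda|L_*^{1/100}.\tag{2.4}
$$

**Step 2: every window contains a good cut.** There is $L_0$ with the following property. Suppose that $L_i\ge\max(L_0,L_*/2)$, and let $J$ be a set of at least $L_i^{9/10}$ layers in direction $i$ that split $\Lambda$. Then some layer in $J$ satisfies
$$
a(\Lambda)\le a(\Lambda')+a(\Lambda'')+C|\Lambda|L_i^{-1/5}.\tag{2.5}
$$

To see this, take $\nu$ from Lemma 2.4 with $\delta=L_i^{-9/20}$, and put
$$
W=\frac1{|J|}\sum_{j\in J}\frac{d\nu}{d\mu}(\omega_{i,j}).
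$$
Then $\mathbb EW=1$ and $\operatorname{Var}W\le C/(\delta|J|)\le CL_i^{-9/20}$. By Cauchy–Schwarz,
$$
a(\Lambda)\le\mathbb E[WG_\Lambda]+CL_i^{-9/40}\|G_\Lambda\|_2 .
$$
In the $j$-th term of $\mathbb E[WG_\Lambda]$, the coupling $\omega_{i,j}$ has law $\nu$, and all other variables keep their law. So Lemma 2.4 and (2.1) give
$$
\mathbb E[WG_\Lambda]\le\big(1+CL_i^{-9/40}\log L_i\big)\frac1{|J|}\sum_{j\in J}\big(a(\Lambda'_j)+a(\Lambda''_j)\big)+\frac{C|\Lambda|}{L_i}.
$$
Bound the error terms by (2.4), and note that $9/40-1/100>1/5$. The best $j$ satisfies (2.5).

**Step 3: a linear bound.** Cut the longest side at a good layer in its middle third. Repeat with the pieces until all sides are shorter than $L_0$. Along the boxes containing a given site, the lengths cut in each direction decrease geometrically. The errors in (2.5) therefore sum to at most $C$ per site. Hence, for every box,
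$$
a(\Lambda)\le C|\Lambda|.\tag{2.6}
$$

**Step 4: convergence of the means.** Let $\gamma=\liminf_{\Lambda\to\infty}a(\Lambda)/|\Lambda|$, and fix $0<\eta\le1/4$. Choose a near-cube $\Gamma$ with $a(\Gamma)\le(\gamma+\eta)|\Gamma|$, whose longest side $\ell$ is large in terms of $\eta$.

Let $\Pi$ be a box with all sides in the interval $T=[(1+\eta)\ell,(1+4\eta)\ell]$. By $d$ cuts it splits into a translate of $\Gamma$ and $d$ slabs of total volume at most $C\eta|\Pi|$. From (2.2) with $\varepsilon=\eta$ and from (2.6),
$$
a(\Pi)\le(1+\eta)^d\big(a(\Gamma)+C\eta|\Pi|+dC_\eta|\Pi|/\ell\big)\le(\gamma+C\eta)|\Pi|.\tag{2.7}
$$

We now cut any sufficiently large near-cube $\Lambda$ into such boxes. Give its sides integer labels $m_i$ with $(1+2\eta)\ell\le L_i/m_i\le(1+3\eta)\ell$. As long as some box has a label larger than $1$, choose a direction $i$ in which its label is largest. Cut it at a good layer within distance $L_i^{9/10}$ of the position $L_i\lfloor m_i/2\rfloor/m_i$. The two pieces get the labels $\lfloor m_i/2\rfloor$ and $\lceil m_i/2\rceil$ in direction $i$, and keep the other labels.

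We claim that all ratios $L_i/m_i$ stay in $T$. While this holds, the side being cut has length at least $\max(\ell,L_*/2)$, so Step 2 applies. The cut multiplies the ratio by a factor within $3L_i^{-1/10}$ of $1$, and the new lengths are at most $\frac34L_i$. Along any line of descent, the ratio therefore changes in total by a factor $1+O(\ell^{-1/10})$. For large $\ell$ this proves the claim by induction.

The procedure ends with boxes to which (2.7) applies. As in Step 3, the errors sum to at most $C\ell^{-1/5}$ per site. Thus $\limsup a(\Lambda)/|\Lambda|\le\gamma+C\eta$. Since $\eta$ is arbitrary, $a(\Lambda)/|\Lambda|\to\gamma$.

**Step 5: the variance.** Let $X_\Lambda=G_\Lambda/|\Lambda|$, with standard deviation $\sigma_\Lambda$. Halve a near-cube $\Lambda$ in every direction. This gives $2^d$ near-cubes $\Lambda_n$. Put $Y=\sum_n\frac{|\Lambda_n|}{|\Lambda|}X_{\Lambda_n}$. By (2.3) and (E3),
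$$
\|X_\Lambda\|_2\le(1+\varepsilon)\|Y\|_2+o(1).
$$

Diagonally opposite pieces share no site and no layer, so they are independent. Grouping the pieces into $2^{d-1}$ opposite pairs shows that the standard deviation of $Y$ is at most $(2^{-1/2}+o(1))\max_n\sigma_{\Lambda_n}$. Both $\mathbb EY$ and $\mathbb EX_\Lambda$ tend to $\gamma$. Hence, for $\varepsilon\le1/10$ and large $\Lambda$,
$$
\sigma_\Lambda^2\le(1+\varepsilon)^3\Big(\gamma^2+\tfrac9{16}\max_n\sigma_{\Lambda_n}^2\Big)-\gamma^2+o(1)\le\tfrac34\max_n\sigma_{\Lambda_n}^2+4\varepsilon\gamma^2+o(1).
$$
By induction, $\sigma_\Lambda$ is bounded. The same inequality then gives $\limsup\sigma_\Lambda^2\le16\varepsilon\gamma^2$, and we let $\varepsilon\to0$. ∎

### 2.3. Proofs of the lemmas

*Proof of Lemma 2.3.* We have
$$
\log\frac{|y|}{|y-\zeta|}\le\kappa_y(\zeta):=\log(1+|\zeta|)+\log^+\frac1{|y-\zeta|},
$$
and $\sup_y\|\kappa_y\|_{L^4(\mu)}<\infty$ by (A1).

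Let $E_0=\{|\zeta|\le1\}$ and $E_n=\{2^{n-1}<|\zeta|\le2^n\}$ for $n\ge1$. Apply Lemma 2.1 with $r=2^nQ$, so that $V=V_n:=v(0)+2^nQ^2b$. On $E_n$ it gives
$$
(v-v(0))^+\le2^nQ^2b+\frac{5V_n}Q+\int\kappa_y\,d\mathfrak m_n(y).
$$
By the inequalities of Minkowski and Hölder, the norm of the right side in $L^2(E_n,\mu)$ is at most
$$
C\mu(E_n)^{1/4}\Big(2^nQ^2b+\frac{V_n}{\log Q}\Big).
$$
Since $\mu(E_n)\le C2^{-5n}$, the sum over $n$ is at most $Cv(0)/\log Q+CQ^2b$. Choose $Q$ large. ∎

*Proof of Lemma 2.4.* Suppose first that $\mu$ dominates a multiple of a rotationally invariant probability measure $\nu$. The sub-mean value inequality gives $\int v\,d\nu\le v(0)+b\int|\zeta|\,d\nu$, which is enough.

Otherwise let $d\nu=c_\delta t^{-3/2}dt$ on $[\delta,r_0]$, where $\delta\le r_0/4$. The normalizing constant satisfies $c_\delta\le\sqrt\delta$. Hence $\nu\le C\delta^{-1}\mu$ and $\int t\,d\nu\le C\sqrt\delta$. By Lemma 2.1 with $r=2r_0$ and $Q=2$, it remains to show that
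$$
\int_\delta^{r_0}\log\Big|1-\frac ty\Big|\,\frac{dt}{t^{3/2}}\ge-C\log\frac1\delta\qquad\text{for all }y\ne0.\tag{2.8}
$$

Replacing $y$ by $|y|$ does not increase the integrand, so let $y>0$. If $y\le\delta/2$, the integrand is non-negative. Let $y>\delta/2$. The substitution $t=yx^2$ gives
$$
\int_0^\infty\log\Big|1-\frac ty\Big|\,\frac{dt}{t^{3/2}}=\frac2{\sqrt y}\int_0^\infty\frac{\log|1-x^2|}{x^2}\,dx=0 .
$$
Indeed, the last integrand has the primitive $-x^{-1}\log|1-x^2|-\log\big|\frac{1+x}{1-x}\big|$, which is continuous at $1$ and vanishes at $0$ and $\infty$.

The integrand in $t$ is negative for $t<2y$ and positive for $t>2y$. Its integral over $[\delta,\infty)$ is therefore non-negative. Its integral over $[r_0,\infty)$ is at most $\int_{r_0}^\infty\log(1+2t/\delta)\,t^{-3/2}dt\le C\log(1/\delta)$. This proves (2.8). ∎

## 3. The spectrum

In this section $N=|\Lambda|$, and $\mathcal N_\Lambda$ counts the eigenvalues of $H_\Lambda/N$.

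### 3.1. Pressure and entropy

For continuous $\phi:\mathbb C\to\mathbb R$, put
$$
\Phi^\phi_\Lambda(X)=\log\sum_{\lambda\in\operatorname{spec}X}e^{N\phi(\lambda/N)},\qquad S_\Lambda(\phi)=\frac1N\Phi^\phi_\Lambda(H_\Lambda).
$$
If $\phi$ is subharmonic, then (E1) holds. Indeed, the eigenvalues of $X+\zeta Y$ are continuous in $\zeta$, and locally holomorphic off a finite set [Ka, Chapter II]. The function $\log\sum e^{u_n}$ is subharmonic whenever the $u_n$ are. Finite sets are removable for continuous subharmonic functions.

For $\phi=\langle\theta,\cdot\rangle$, properties (E2) and (E4) are immediate. Property (E3) holds with equality, because the eigenvalues of a split system are the sums of the eigenvalues of its parts. Proposition 2.2 thus gives an $L^2$ limit $p(\theta)$, which is finite and convex. Define
$$
s(z)=\inf_\theta\big(p(\theta)-\langle\theta,z\rangle\big).
$$
This function is concave and upper semicontinuous, and $s\le p(0)=\log D$. Comparing $\ell^t$ and $\ell^1$ norms gives $p(t\theta)\le tp(\theta)$ for $t\ge1$. So $s(z)<0$ forces $s(z)=-\infty$. Since $p(\theta)\le\log D+C|\theta|$, the set $K=\{s\ge0\}$ is compact and convex.

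We use three facts of convex analysis [Ro, Theorems 23.4, 23.5 and 25.6].

- **(C1)** $K\ne\emptyset$ and $p(\theta)=\max_K(s+\langle\theta,\cdot\rangle)$. The set $K_\theta$ of maximizers is the subdifferential of $p$ at $\theta$. It is compact and convex, and $s=p(\theta)-\langle\theta,\cdot\rangle$ on it.
- **(C2)** Every point in the relative interior of $K$ lies in some $K_\theta$. By concavity, every $z\in K$ is a limit of such points $z_n$ with $\liminf s(z_n)\ge s(z)$.
- **(C3)** $K_\theta$ is the closed convex hull of the limits of gradients $\nabla p(\theta_n)$, where $\theta_n\to\theta$ and $p$ is differentiable at $\theta_n$.

In particular, Theorem 1.1(ii) is proved. The next lemma is the usual Gärtner–Ellis argument [DZ].

**Lemma 3.1.** *Let $\phi$ be continuous.*

*(a) For closed $\mathcal C$, we have $N^{-1}\log\sum_{\lambda/N\in\mathcal C}e^{N\phi(\lambda/N)}\le\sup_{\mathcal C}(s+\phi)+o_{\mathbb P}(1)$.*

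*(b) Let $U$ be an open disc. If $S_\Lambda(\phi)\ge c-o_{\mathbb P}(1)$ and $\sup_{\mathbb C\setminus U}(s+\phi)<c$, then $N^{-1}\log\mathcal N_\Lambda(U)\ge c-\sup_U\phi-o_{\mathbb P}(1)$.*

*Proof.* Since $\|H_\Lambda\|\le M_\Lambda$, all $\lambda/N$ lie in a fixed disc with probability tending to $1$. So we may take $\mathcal C$ compact. Let $c'>\sup_{\mathcal C}(s+\phi)$. Each point of $\mathcal C$ has a neighbourhood $U'$ and a $\theta$ with $p(\theta)+\sup_{U'}(\phi-\langle\theta,\cdot\rangle)<c'$. The contribution of $U'$ to the sum is at most
$$
\exp\Big(N\sup_{U'}(\phi-\langle\theta,\cdot\rangle)\Big)\sum_\lambda e^{\langle\theta,\lambda\rangle}.
$$
A finite cover proves (a). In (b), part (a) shows that the eigenvalues outside $U$ contribute an exponentially small fraction of the whole sum. ∎

If $z=\nabla p(\theta)$, then $K_\theta=\{z\}$. Part (b), with $\phi=\langle\theta,\cdot\rangle$ and small discs around $z$, shows that
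$$
N^{-1}\log\mathcal N_\Lambda(U)\ge s(z)-o_{\mathbb P}(1)\qquad\text{for every neighbourhood }U\text{ of }z.\tag{3.1}
$$

### 3.2. Subharmonic test functions

We do not know that $p$ is differentiable, so linear test functions are not enough. The cutting estimate (2.3) lets us use all subharmonic ones.

**Proposition 3.2** (Laplace principle). *Let $\phi$ be continuous and subharmonic, with $|\phi(z)|\le C(1+|z|)$. Then $S_\Lambda(\phi)\to\max_K(s+\phi)$ in probability along cubes.*

*Proof.* The upper bound is Lemma 3.1(a). By (C2), it remains to show that $S_\Lambda(\phi)\ge s(z)+\phi(z)-o_{\mathbb P}(1)$ whenever $z\in K_\theta$.

Fix $\eta>0$. Recall that $s(\nabla p(\theta'))=p(\theta')-\langle\theta',\nabla p(\theta')\rangle$. By (C3) and the continuity of $p$, there are an integer $m$ and gradients $z_1,\dots,z_{m^d}$ of $p$, with repetitions allowed, such that
$$
\Big|m^{-d}\sum_nz_n-z\Big|<\eta,\qquad m^{-d}\sum_ns(z_n)>s(z)-\eta .
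$$
Set $d(m-1)$ couplings to zero, so that $\Lambda$ splits into $m^d$ near-cubes of asymptotically equal volume. Call the resulting operator $H^\circ$. Apply (3.1) at $z_n$ to the $n$-th piece. With probability tending to $1$, the operator $H^\circ/N$ has at least $e^{N(s(z)-2\eta)}$ eigenvalues in $B_{2\eta}(z)$. On this event,
$$
N^{-1}\Phi^\phi_\Lambda(H^\circ)\ge s(z)-2\eta+\inf_{B_{2\eta}(z)}\phi .
$$

The functional $\Phi^\phi$ satisfies (E1), and $|\Phi^\phi_\Lambda(X)|\le A(N+\|X\|)$ for some $A$. So (2.3) applies to it, with $\|G^\circ_\Lambda\|_2\le CN$. Moreover,
$$
\Phi^\phi_\Lambda(H^\circ)-\Phi^\phi_\Lambda(H_\Lambda)\le G_\Lambda-G_\Lambda^\circ .
$$
Since $\varepsilon$ in (2.3) is arbitrary, the positive part of this difference is $o(N)$ in $L^2$. Let $\eta\to0$. ∎

*Proof of Theorem 1.1.* We first extend (3.1), along cubes, to every $z\in\partial K_\theta$.

Let $U=B_r(z)$. The function $\operatorname{dist}(\cdot,K_\theta)$ is convex, hence subharmonic. Replace it inside $U$ by the harmonic function with the same boundary values, and call the result $\psi$. Then $\psi$ is continuous, non-negative and subharmonic. Also $\psi(z)>0$. Otherwise $\partial U\subset K_\theta$, and $z$ would be an interior point of $K_\theta$.

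Let $\phi=\langle\theta,\cdot\rangle+\eta\psi$ and $c=p(\theta)+\eta\psi(z)$. Proposition 3.2 gives $S_\Lambda(\phi)\ge c-o_{\mathbb P}(1)$. We check that $\sup_{\mathbb C\setminus U}(s+\phi)<c$ for small $\eta>0$.

- At points outside $U$ within distance $\psi(z)/2$ of $K_\theta$, we have $s+\phi\le p(\theta)+\eta\psi(z)/2$.
- On the compact set of points of $K$ at distance at least $\psi(z)/2$ from $K_\theta$, the supremum of $s+\langle\theta,\cdot\rangle$ is less than $p(\theta)$. So $s+\phi\le p(\theta)$ there if $\eta$ is small.

Lemma 3.1(b) now yields
$$
N^{-1}\log\mathcal N_L(U)\ge s(z)-|\theta|r-\eta\sup_U\psi-o_{\mathbb P}(1).
$$
Letting $\eta\to0$ and then $r\to0$ gives (3.1) at $z$.

*Part (iv).* The upper bound is Lemma 3.1(a) with $\phi=0$. For the lower bound, let $z\in(\mathcal O\cap K)\setminus\mathcal P$, and take $z_n\in K_{\theta_n}$ as in (C2). For large $n$ the segment $[z,z_n]$ lies in $\mathcal O$. Since $z\notin\mathcal P$, it is not an interior point of $K_{\theta_n}$. So the segment contains a point of $\partial K_{\theta_n}$. At that point (3.1) holds, and $s\ge\min(s(z),s(z_n))$ by concavity. Let $n\to\infty$.

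*Part (iii).* The set $U$ is open and convex and meets $K$, so $\sup_{\overline U}s=\sup_Us$. This gives the upper bound. For the lower bound, by (C2) it suffices to consider $z\in U\cap K_\theta$. The line through $z$ perpendicular to $e$ meets $K_\theta$ in a segment, possibly a point, whose endpoints lie in $U\cap\partial K_\theta$. As $s$ is affine on this segment, it is at least $s(z)$ at one endpoint. Apply (3.1) there.

*Part (i).* Fix $r>0$. By the upper bound in (iv), $\Sigma_L$ lies within distance $r$ of $K$ with probability tending to $1$. Points of $\partial K$ have $s\ge0$ and do not belong to $\mathcal P$. By the lower bound, each disc $B_r(z)$ with $z\in\partial K$ meets $\Sigma_L$ with probability tending to $1$. Finitely many such discs cover $\partial K$, and $K$ is the convex hull of $\partial K$. ∎

### 3.3. The two examples

*Proof of Corollary 1.2.* The bonds are invariant in law under phases, so Theorem 1.1 applies. Since $e^{i\alpha}H_L$ has the law of $H_L$, the functions $p$ and $s$ are radial and $K$ is a centred disc.

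Multiply all bonds by a common factor $\zeta$, and average over $|\zeta|=1$. This preserves the law, so the sub-mean value inequality gives
$$
p(\theta)\ge\mathbb E\log\sum_{\lambda\in\operatorname{spec}k_0}e^{\langle\theta,\lambda\rangle}>\log D\qquad(\theta\ne0).
$$
The last step is the strict Jensen inequality, together with $\mathbb E\operatorname{Tr}k_0=0$. Hence $K\ne\{0\}$.

Let $X=\frac12(\bar\theta H_L+\theta H_L^*)$. In an orthonormal basis that makes $H_L$ triangular, the diagonal entries of $X$ are the numbers $\langle\theta,\lambda\rangle$. By Jensen's inequality, $\sum e^{\langle\theta,\lambda\rangle}\le\operatorname{Tr}e^X$.

Now $X$ is a sum of $O(N)$ terms $g_nA_n$, with independent standard real Gaussians $g_n$ and Hermitian $A_n$ of norm at most $|\theta|$. Removing these terms one at a time by the Golden–Thompson inequality, as in [AW], gives
$$
\mathbb E\operatorname{Tr}e^X\le D^N\prod_n\|\mathbb Ee^{g_nA_n}\|\le D^Ne^{CN|\theta|^2}.
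$$
Thus $p(\theta)\le\log D+C|\theta|^2$, and $s(z)\le\log D-|z|^2/(4C)$. So $s$ attains its maximum $\log D$ only at $0$.

If $s$ were affine on an open disc, it would be constant there, being radial. By concavity it would be maximal on that disc, which is impossible. Hence $\mathcal P=\emptyset$, and the proof of Theorem 1.1(i) applies with $K$ in place of $\partial K$. ∎

*Proof of Proposition 1.3.* Each site carries two fermionic modes $a_x,b_x$ and a classical bit $\tau_x\in\{0,1\}$, so $D=8$. Put $r_x=a_x^*b_x+b_x^*a_x$ and
$$
h_x=\mathbf 1_{\{\tau_x\ne\tau_{x+1}\}}\big(a_{x+1}^*a_x+b_x^*b_{x+1}\big)+\tau_{x+1}r_{x+1}-\tau_xr_x,\qquad H_L=\sum_{x=1}^{L-1}h_x .
$$
By the Jordan–Wigner transformation this is a translation invariant nearest-neighbour spin chain. The terms containing $r_x$ telescope to $\tau_Lr_L-\tau_1r_1$.

For fixed bits, $H_L$ is the second quantization of a $2L\times2L$ matrix $T$. Its eigenvalues are the subset sums of the eigenvalues of $T$. The directed graph of $T$ has at most three cycles: a $2$-cycle at each end, and the long cycle
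$$
a_1\to\dots\to a_L\to b_L\to\dots\to b_1\to a_1,
$$
of weight $-1$. The long cycle is present exactly when the bits alternate and $\tau_1=\tau_L=1$. Let $\chi\in\{0,1\}$ indicate this event. Expanding over disjoint cycles,
$$
\det(z-T)=z^{2L-4}(z^2-\tau_1)(z^2-\tau_L)+\chi .
$$

For even $L$ we always have $\chi=0$, so all subset sums lie in $[-2,2]$. For odd $L$, choose the bits with $\chi=1$. The $2L$ roots then have product $1$, so their moduli sum to at least $2L$. One of the four sums $\sum(\operatorname{Re}z)^\pm$, $\sum(\operatorname{Im}z)^\pm$ over the roots is therefore at least $L/2$. The corresponding subset sum has modulus at least $L/2$. ∎

## 4. Loschmidt amplitudes and Fisher zeros

*Proof of Theorem 1.6.* Let $\Phi_\Lambda(X)=\log|\operatorname{Tr}(\varrho^{\otimes\Lambda}e^{-\beta X})|$. It is the log-modulus of an entire function of $X$, it is at most $|\beta|\,\|X\|$, and it is additive for split systems. So (E1)–(E3) hold, and (E4) says that $\beta$ is regular. Proposition 2.2 gives the limit $f(\beta)$ for regular $\beta$.

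Now regard $u_\Lambda(\beta)=\Phi_\Lambda(H_\Lambda)$ as a function of $\beta$, and let $b=\|H_\Lambda\|$. The function $b|\beta|-u_\Lambda(\beta)$ belongs to $\mathcal V_b$ and vanishes at $0$. Let $\mathfrak l$ be normalized Lebesgue measure on a disc or on a segment. It satisfies (A1), so Lemma 2.3 with $\mathfrak l$ in place of $\mu$ gives
$$
\mathbb E\int|u_\Lambda|^2\,d\mathfrak l\le C\,\mathbb E\|H_\Lambda\|^2\le C|\Lambda|^2.\tag{4.1}
$$
For $\Lambda=\{0\}$, Fubini's theorem shows that $\mathfrak l$-almost every $\beta$ is regular.

By (4.1) and Fatou's lemma, $f$ is locally square integrable. The functions
$$
\beta\mapsto\mathbb E\big|N^{-1}\log|Z_L(\beta)|-f(\beta)\big|
$$
tend to $0$ almost everywhere and are bounded in $L^2$ on every disc. Hence they tend to $0$ in $L^1$ on every disc. For $\varphi\in C_c^\infty(\mathbb C)$, it follows that
$$
\frac1N\sum_{Z_L(\beta)=0}\varphi(\beta)=\frac1{2\pi N}\int\Delta\varphi\,\log|Z_L|\ \longrightarrow\ \frac1{2\pi}\int f\,\Delta\varphi\qquad\text{in }L^1(\mathbb P).
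$$
As the measures are positive, this is vague convergence in probability. ∎
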